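\documentclass[10pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\bfm}[1]{\boldsymbol{#1}}
\newcommand{\dv}{\operatorname{div}}
\def\M{\mathbb M}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\one{\mathbf 1}\def\N{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remarkopen}{Remark and open problem}

\begin{document}
\title{Quenched Homogenization of Obliquely Reflected\\ Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an almost sure functional limit theorem for a divergence-form diffusion in a half-space, jointly with its local time, when the reflection follows a stationary random field that need not be conormal. If the diffusion matrix has a finite range of dependence, any smooth uniformly oblique field is allowed. This covers normal reflection, for which no invariant measure is explicit. If the matrix is only ergodic, the theorem holds for divergence-free tangential perturbations of the conormal field, and an example shows that it can fail for normal reflection. These results answer two questions of Rhodes.
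\end{abstract}

\begin{center}
AMS: 60K37, 60F17, 35B27\\
Keywords: quenched invariance principle, oblique reflection, random medium, invariant measure, local time.
\end{center}

\section{Introduction}

\subsection*{Statement of the problem}
Let $d\ge2$, and let $(\tau_x)_{x\in\R^d}$ be a measurable, measure preserving and ergodic action on a probability space $(\Omega,\mathcal G,\mu)$, with expectation $\M$. A bold letter $\bfm f$ denotes a function on $\Omega$, and $f(x)=\bfm f(\tau_x\omega)$ is its realization. In the closure of $D=\{x_1>0\}$ we consider
\begin{equation}\label{sde}
dX^\varepsilon_t=\varepsilon^{-1}b(X^\varepsilon_t/\varepsilon)\,dt+\sigma(X^\varepsilon_t/\varepsilon)\,dB_t+\gamma(X^\varepsilon_t/\varepsilon)\,dK^\varepsilon_t .
\end{equation}
Here $a=\sigma\sigma^*$ and $b_j=\frac12\partial_ia_{ij}$. The local time $K^\varepsilon$ is continuous and nondecreasing, starts from $0$, and grows only when $X^\varepsilon\in\partial D$.

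Rhodes \cite{Rh} treated the conormal field $\gamma=ae_1$. He proved that the law of $(X^\varepsilon,K^\varepsilon)$ converges to that of a reflected Brownian motion and its local time, in probability with respect to the medium and the starting point. He left three problems open: almost sure convergence, the fields $\gamma_j=a_{j1}+\partial_iA_{ji}$ with $A$ antisymmetric and tangential, and the normal field $\gamma=e_1$. Chen, Croydon and Kumagai \cite{CCK} solved the first one for $X^\varepsilon$, in general domains. Their method requires a symmetric process, hence conormal reflection. We address the other two.

Oblique problems with periodic coefficients are homogenized in \cite{Ta,BDLS,CK}. Random Neumann \emph{data} are treated in \cite{FKS}. For planar Brownian motion, conformal methods give an explicit invariant density for any field of angles \cite{BCMR}. We know of no earlier homogenization theorem for a general random direction of reflection when $d\ge3$, even for $a=I$, or when $a$ is random.

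\subsection*{Structure of the coefficients}
\textit{Notations:} Repeated indices are summed. We put $n=d-1$, write $x=(x_1,x')$, and identify $\partial D$ with $\R^n$. For $y\in\partial D$, $B_r^+(y)=B_r(y)\cap D$ and $B_r'(y)=B_r(y)\cap\partial D$. We denote by $\M_1$ the conditional expectation given the $\sigma$-field $\mathcal G^*$ of events invariant under $(\tau_y)_{y\in\partial D}$. We call $\bfm f$ \emph{smooth} if $f$ and each of its derivatives are bounded uniformly in $\omega$.

\medskip
We assume that $\bfm\sigma$ and $\bfm\gamma$ are smooth, that $\Lambda I\le\bfm a\le\Lambda^{-1}I$ for some $\Lambda>0$, and that
\[
\bfm\gamma=\bfm ae_1+\bfm\beta,\qquad \bfm\beta_1=0 .
\]
Every uniformly oblique field takes this form after multiplication by a positive function, which does not change $X^\varepsilon$. With the convention $\bfm a_{11}=1$ of \cite{Rh}, the field $e_1$ already has this form. We shall use one of the following hypotheses.
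\begin{itemize}
\item[(D)] $\sum_{j\ge2}\partial_j\beta_j=0$. No mixing is assumed.
\item[(F)] The restrictions of $a$ to two sets are independent whenever their distance exceeds a fixed constant. Nothing more is assumed on $\bfm\beta$, which may depend on $a$ and have arbitrary correlations.
\end{itemize}

\subsection*{Main Result}
Let $\P^\varepsilon_x$ be the law of $(X^\varepsilon,K^\varepsilon)$ started from $x$ in the medium $\omega$. Let $\bar A$ be the usual homogenized matrix of $\bfm a$.

\begin{theorem}\label{main}
Assume {\rm(D)} or {\rm(F)}. There is a $\mathcal G^*$-measurable vector $\bar\Gamma$, with $\bar\Gamma_1>0$, such that the following holds for $\mu$-almost every $\omega$. For all $T>0$, $x\in D$ and $x_\varepsilon\to x$, the laws $\P^\varepsilon_{x_\varepsilon}$ converge weakly on $C([0,T];\bar D\times\R_+)$ to the law of the solution $(\bar X,\bar K)$ of the Skorokhod problem
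\[
\bar X_t=x+\bar A^{1/2}B_t+\bar\Gamma\bar K_t .
\]
Under {\rm(D)} one may also take $x\in\partial D$, and $\bar\Gamma=\bar Ae_1+\M_1[\bfm\beta]$.
\end{theorem}

The general formula for $\bar\Gamma$ is \eqref{gamma}. It is deterministic when the coefficients are ergodic under tangential shifts. The case $\bfm\beta=0$ contains the main theorem of \cite{Rh}. The fields $\beta_j=\partial_iA_{ji}$, with $\bfm A$ smooth, satisfy (D) and give $\bar\Gamma=\bar Ae_1$. Normal reflection is covered by (F), with a deterministic $\bar\Gamma$. For that field, ergodicity alone is not enough.

\begin{theorem}\label{counter}
For each $d\ge2$ there are an ergodic medium, a smooth uniformly elliptic $\bfm a$ with $\bfm a_{11}=1$, and a sequence $\varepsilon_k\to0$ with the following property. If $\gamma=e_1$, then for almost every $\omega$, every $x\in\bar D$ and every $T>0$, no subsequence of $X^{\varepsilon_k}$ started from $x$ converges in law on $[0,T]$ to a nondegenerate reflected Brownian motion.
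\end{theorem}

\begin{remarkopen}
Under {\rm(F)} we do not treat starting points on $\partial D$, and we obtain no rate of convergence. The two theorems also leave open how much mixing of $a$ is really needed.
\end{remarkopen}

Section \ref{guide} gives the steps of the proof of Theorem \ref{main}. The estimates behind them and the proof of Theorem \ref{counter} are in the Appendix.

\section{Guideline of the proof}\label{guide}
Between visits to $\partial D$ the particle does not feel $\gamma$. The new task is therefore to find the distribution of the medium seen from the particle in the clock $K$, and to prove that it has a density. Once this is done we follow the corrector scheme of \cite{Rh}, in a fixed medium. We drop the superscript $\varepsilon$ when $\varepsilon=1$, and we call $w$ \emph{$a$-harmonic} if $\dv(a\nabla w)=0$.

\subsection{The correctors}
We recall some classical facts (\cite{JKO} and \cite[Section 2.5]{Rh}). There are functions $\phi_j$, with $\phi_j(0)=0$, such that $x_j+\phi_j$ is $a$-harmonic in $\R^d$. The matrix $\zeta_{ij}=\partial_i\phi_j$ is stationary, and its columns are $L^2(\Omega)$-limits of gradients of smooth functions. Moreover
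\begin{equation}\label{abar}
\bar A=\M[(I+\bfm\zeta^*)\bfm a(I+\bfm\zeta)]\ge\Lambda I,\qquad \M_1[(I+\bfm\zeta^*)\bfm ae_1]=\bar Ae_1 .
\end{equation}
The ergodic theorem and De Giorgi's estimate give $\sup_{B_R}|\phi|=o(R)$ almost surely.

Theorem \ref{main} and its hypotheses are invariant under invertible linear maps $Q$ that preserve $D$. Indeed, if $Q^*e_1=ce_1$, then $(QX,K/c)$ has coefficients $QaQ^*$ and $cQ\gamma$. \emph{Under {\rm(F)} we may and do assume that $\bar A=I$.}

\subsection{Invariant probability measure}\label{ipm}
For $\delta>0$ and bounded $\bfm f$, set
\[
R_\delta f(x)=\E_x\int_0^\infty e^{-\delta K_t}f(X_t)\,dK_t,\qquad \bfm R_\delta\bfm f(\omega)=R_\delta f(0).
\]
An \emph{invariant density} is a function $\bfm m\ge0$ such that $\M_1[\bfm m]=1$ and $\M[\bfm m\,\delta\bfm R_\delta\bfm f]=\M[\bfm m\bfm f]$ for all $\delta$ and $\bfm f$. For densities we make one exception to our notation: $m(y)=\bfm m(\tau_y\omega)$ on $\partial D$, but inside $D$, $m$ denotes the $a$-harmonic extension of these boundary values.

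\begin{definition}\label{adm}
Let $\bfm W=1+|\bfm\zeta|^2$. An invariant density is \emph{admissible} if $\bfm m\bfm W\in L^1(\Omega)$ and, almost surely:

{\rm(a)} $m(x)W(x)\le F(x)+F(x')$ for a.e.\ $x\in D$, for some fixed $\bfm F\in L^1(\Omega)$;

{\rm(b)} $0<\liminf_{t\to\infty}m(te_1)\le\limsup_{t\to\infty}m(te_1)<\infty$;

{\rm(c)} the following vector has a positive first entry:
\begin{equation}\label{gamma}
\bar\Gamma=\M_1[\bfm m\,(I+\bfm\zeta^*)\bfm\gamma].
\end{equation}
\end{definition}

\begin{proposition}\label{propD}
Under {\rm(D)}, $\bfm m=1$ is an admissible invariant density, and $\bar\Gamma=\bar Ae_1+\M_1[\bfm\beta]$.
\end{proposition}

\begin{proposition}\label{propF}
Under {\rm(F)} there is an admissible invariant density. It satisfies $\M[\bfm m\log^j(2+\bfm m)]<\infty$ for every $j$.
\end{proposition}

Proposition \ref{propF} is the main step. Define $\bfm m_\delta$ by
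\begin{equation}\label{mdelta}
\M[\bfm m_\delta\bfm f]=\M[\delta\bfm R_\delta\bfm f].
\end{equation}
We show that these densities are uniformly integrable as $\delta\to0$. This is the strategy of Papanicolaou and Varadhan \cite{PV} for nondivergence operators, and we need a substitute for the Alexandrov estimate that they use.

To see where it comes from, take $a=I$. Invariance of $\bfm m$ then says that the harmonic extension $U$ of $(m,-m\beta')$ is divergence free. This field takes values in a cone around $e_1$. A Rellich identity bounds the entropy produced by $U_1$ in terms of the oscillations of the direction of $U$. By convexity, these oscillations are square summable over the scales.

The principle that a differential constraint excludes concentration outside its wave cone goes back to De Philippis and Rindler \cite{DR}. Gennaioli and Rindler \cite{GR} recently gave a quantitative form of it by running convex functions along the heat flow. Lemma \ref{cone} is close to their work in spirit, though we use none of their results.

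For random $a$ we pass to harmonic coordinates adapted to the half-space, as in \cite{FR}. The divergence of $U$ is then only small, and the reflection may be nearly tangential in these coordinates. A sparsity argument shows that at height $\ell$ the field $U$ nevertheless lies, up to a small error, in a cone of aperture $\ell^{o(1)}$. This is enough.

\subsection{Localization}\label{loc}
Fix an admissible $\bfm m$, and let $\nu$ be the uniform law on a closed ball contained in $D$. Let $T_R$ be the minimum of $T$ and the exit time of $X^\varepsilon$ from $B_R$. The next two statements hold for $\omega$ in a set of full measure that does not depend on $\nu$, $T$ or $R$.

\begin{lemma}\label{occ}
There is $C=C(\omega,\nu,T)$ such that, for small $\varepsilon$ and Borel $f,g\ge0$,
\[
\E^\varepsilon_\nu\int_0^{T_R}\!\big(f(X^\varepsilon_t)dt+g(X^\varepsilon_t)dK^\varepsilon_t\big)\le C\int_{B_R^+}m(x/\varepsilon)f(x)\,dx+C\int_{B_R'}m(y/\varepsilon)g(y)\,dy .
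\]
In particular, $\E^\varepsilon_\nu K^\varepsilon_{T_R}$ stays bounded as $\varepsilon\to0$.
\end{lemma}

\subsection{Ergodic theorems}\label{erg}
\begin{theorem}\label{ergth}
Let $|\bfm f|+|\bfm g|\le C\bfm W$. Almost surely, as $\varepsilon\to0$,
\begin{align}
&\E^\varepsilon_\nu\sup_{t\le T_R}\Big|\int_0^tf(X^\varepsilon_s/\varepsilon)\,ds-t\,\M[\bfm f]\Big|\to0,\label{e1}\\
&\E^\varepsilon_\nu\sup_{t\le T_R}\Big|\int_0^tg(X^\varepsilon_s/\varepsilon)\,dK^\varepsilon_s-\M_1[\bfm m\bfm g]\,K^\varepsilon_t\Big|\to0.\label{e2}
\end{align}
\end{theorem}

\subsection{Homogenization}
Apply It\^o's formula to $x+\varepsilon\phi(x/\varepsilon)$. Use \eqref{e2} for the entries of $(I+\bfm\zeta^*)\bfm\gamma$, and the sublinearity of $\phi$. On $[0,T_R]$ this gives
\[
X^\varepsilon_t=X^\varepsilon_0+M^\varepsilon_t+e^\varepsilon_t+\bar\Gamma K^\varepsilon_t,\qquad M^\varepsilon_t=\int_0^t\big((I+\zeta^*)\sigma\big)(X^\varepsilon_s/\varepsilon)\,dB_s .
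\]
Here $e^\varepsilon$ is continuous, $e^\varepsilon_0=0$, and $\sup|e^\varepsilon|\to0$ in $\P^\varepsilon_\nu$-probability. After $T_R$, freeze $e^\varepsilon$ and continue $M^\varepsilon$ with the increments of $\bar A^{1/2}B$. By \eqref{e1} and \eqref{abar}, $\langle M^\varepsilon\rangle_t\to t\bar A$ in probability. By the martingale central limit theorem, $X^\varepsilon_0+M^\varepsilon+e^\varepsilon$ converges in law to a Brownian motion with covariance $\bar A$ and initial law $\nu$.

Since $\bar\Gamma_1>0$, Skorokhod's lemma shows that on $[0,T_R]$ the pair $(X^\varepsilon,K^\varepsilon)$ is the image of this process under the Lipschitz map
\[
w\mapsto(w+\bar\Gamma k,\,k),\qquad k_t=\bar\Gamma_1^{-1}\sup_{s\le t}(-w^1_s)_+ .
\]
Hence $\limsup_\varepsilon\P^\varepsilon_\nu(T_R<T)\to0$ as $R\to\infty$. Thus $(X^\varepsilon,K^\varepsilon)$ converges under $\P^\varepsilon_\nu$ to $(\bar X,\bar K)$ with initial law $\nu$.

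\subsection{Conclusion}
Let $x_\varepsilon\to x\in D$. For small $r$, take $\nu$ uniform on $B_{r^2}(x)$, and let $S$ be the exit time from $B_r(x)$. Then $K^\varepsilon_S=0$ and $\E^\varepsilon_zS\le Cr^2$ for $z\in B_r(x)$. The probability of any event concerning the path after $S$ is $a(\cdot/\varepsilon)$-harmonic in the starting point. By De Giorgi's estimate, the laws of that path under $\P^\varepsilon_{x_\varepsilon}$ and $\P^\varepsilon_\nu$ are within $Cr^\alpha$ in total variation, for some $\alpha\in(0,1)$ and all small $\varepsilon$.

We can therefore couple the two processes so that, with probability at least $1-Cr^\alpha$, both exit times are at most $r$ and the paths agree afterwards up to a time shift. Their distance on $[0,T]$ is then at most $2r$ plus the modulus of continuity, at scale $r$, of the second path on $[0,T+1]$. Letting $\varepsilon\to0$ and then $r\to0$ proves Theorem \ref{main} for $x\in D$.

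It remains to treat $x\in\partial D$ under (D). Take a smooth compactly supported probability density $\varrho$ on $\R^n$. Define a bounded antisymmetric matrix $A$ on $\bar D$ by setting, for $i,j\ge2$,
\[
A_{1j}(t,y)=\int\beta_j(0,y-tz)\varrho(z)\,dz,\qquad A_{ij}(t,y)=\int(z_i\beta_j-z_j\beta_i)(0,y-tz)\varrho(z)\,dz .
\]
By (D), $\sum_{i=1}^d\partial_iA_{ij}=0$ for every $j$. So the generator of $X$ is $\frac12\dv((a+A)\nabla)$, and $\gamma$ is its conormal field. Aronson's upper bound \cite{Ar} holds for bounded measurable elliptic matrices, symmetric or not. After even reflection it bounds the transition density of $X^\varepsilon$ by $Ct^{-d/2}e^{-|x-z|^2/Ct}$, uniformly in $\varepsilon$.

It follows that $\E^\varepsilon_{x_\varepsilon}K^\varepsilon_s\le C\sqrt s$. It also follows that, with probability $1-O(\sqrt s)$, the process stays in $B_{s^{1/4}}(x_\varepsilon)$ up to time $s$ and is then at height at least $s$. Apply the Markov property at time $s$ and the convergence already proved, which is locally uniform in $D$. Letting $s\to0$ completes the proof.\qed

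\appendix
\section*{Appendix}

\section{Preliminary results}

\subsubsection*{Potential theory}
We write $\asymp$ for two-sided bounds whose constants depend only on $d$ and the bounds on the coefficients. Besides the Harnack, Caccioppoli and Schauder estimates \cite{GT}, we use three facts from \cite{CFMS} and \cite[Chapter 1]{Ke}.
\begin{itemize}
\item[(P1)] Started from $x\in D$, the diffusion leaves $B_r(x')$ before hitting $\partial D$ with probability at most $C(x_1/r)^\alpha$, for some $\alpha>0$.
\item[(P2)] If $v,w>0$ are $a$-harmonic in $B_{2r}^+(y)$ and vanish on $B'_{2r}(y)$, then $v/w\asymp(v/w)(y+re_1)$ in $B_r^+(y)$.
\item[(P3)] The Dirichlet Green function of $-\dv(a\nabla)$ in $D$ satisfies $G(x,z)\asymp r^{2-d}$ when $x_1\asymp z_1\asymp|x-z|\asymp r$.
\end{itemize}
The Poisson kernel is $H(x,y)=e_1\cdot a\nabla_yG(x,y)$, and $Hf=\int H(\cdot,y)f(y)dy$ is the $a$-harmonic extension of $f$. We write $P_t(y)=c_nt(t^2+|y|^2)^{-d/2}$ for the Poisson kernel of the Laplacian, and $P_tf=P_t*f$.

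\subsubsection*{PDE results}
By (P1) the process keeps returning to $\partial D$. Hence $K_\infty=\infty$ and $\delta R_\delta1=1$. We use the classical theory of oblique problems with smooth bounded coefficients \cite{GT,GM}. For smooth $f$, $R_\delta f$ is the unique bounded $a$-harmonic function $v$ with $\delta v-\gamma\cdot\nabla v=f$ on $\partial D$, and its derivatives are bounded. The resolvent identity holds. Also $R_\delta f(x)=\int r_\delta(x,y)f(y)dy$ with $r_\delta>0$, the kernel being a time integral of the parabolic Green function.

By stationarity, \eqref{mdelta} defines $m_\delta(y)=\delta\int_{\partial D}r_\delta(z,y)dz$, and $\M_1[\bfm m_\delta]=1$. In the same way, an invariant density satisfies $m(y)=\int_{\partial D}m(z)r_1(z,y)dz$. In particular it is positive.

\begin{lemma}\label{adj}
Let $\bfm m=\bfm m_\delta$, or let $\bfm m$ be an invariant density and $\delta=0$. Suppose that $m\in L^1_{loc}(\bar D)$. Then, for $\varphi\in C_c^\infty(\bar D)$,
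\begin{equation}\label{weak}
\int_Dm\dv(a\nabla\varphi)+\int_{\partial D}m\,\gamma\cdot\nabla\varphi=\delta\int_{\partial D}(m-1)\varphi .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} The function $H\varphi-\varphi$ is the Green potential of $\dv(a\nabla\varphi)$, and its tangential derivatives vanish on $\partial D$. Therefore
\[
\gamma\cdot\nabla H\varphi(y)=\gamma\cdot\nabla\varphi(y)+\int_DH(x,y)\dv(a\nabla\varphi)(x)\,dx .
\]
So the left side of \eqref{weak} is the absolutely convergent integral $\int_{\partial D}m\,\gamma\cdot\nabla H\varphi$. On $\partial D$ we have $\varphi=R_\lambda(\lambda\varphi-\gamma\cdot\nabla H\varphi)$. Integrate this identity against $\delta\,dz$ with $\lambda=\delta$ in the first case, and against $m(z)dz$ with $\lambda=1$ in the second.\qed

\medskip
Equation \eqref{weak} is the transpose of a regular elliptic boundary problem with smooth coefficients. By local elliptic regularity \cite[Section 20.1]{Ho}, $m$ is smooth up to $\partial D$ and, uniformly in $\delta\le1$,
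\begin{equation}\label{reg}
m(x)+|\nabla m(x)|\le C\Big(1+\int_{B_4^+(x')}m+\int_{B_4'(x')}m\Big),\qquad 0\le x_1\le2 .
\end{equation}

\section{Proofs of subsection \ref{ipm}}

\noindent\textit{Proof of Proposition \ref{propD}.} Let $\bfm f$ be smooth and $v=R_\delta f$. Tangential derivatives have mean zero, so $\M[e_1\cdot a\nabla v(te_1)]$ does not depend on $t\ge0$. Caccioppoli's inequality bounds it by $C/t$, so it vanishes. By (D), $\beta\cdot\nabla v$ is a tangential divergence. Thus $\M[\delta v(0)-\bfm f]=\M[\gamma\cdot\nabla v(0)]=0$, which means that $\bfm m_\delta=1$. So $1$ is invariant, and (a) and (b) are obvious.

Similarly $\M_1[\beta\cdot\nabla\varphi(0)]=0$ for smooth $\bfm\varphi$, whence $\M_1[\bfm\zeta^*\bfm\beta]=0$. Together with \eqref{abar}, this gives the formula for $\bar\Gamma$ and (c).\qed

\medskip
The rest of this section proves Proposition \ref{propF}. Inside an expectation, a field depending on $(t,y)$ is evaluated at $y=0$.

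\subsubsection*{An entropy estimate}
\begin{lemma}\label{cone}
Let $\bfm Y\in L^1(\Omega;\R^d)$ with $\bfm Y_1>0$. Put $U(t,y)=P_tY(y)$ and $u=U_1$. Let $\lambda\ge1$ and $1\le M<e^\lambda$, and set
\[
\Theta=\M(\bfm Y_1-e^\lambda)_+,\qquad \eta=\M(|\bfm Y|-M\bfm Y_1)_+ .
\]
Then, for all $T>0$ and with $C=C(d)$,
\[
\int_0^Tt\,\M\Big[\frac{|\nabla u|^2}{u}\one_{\{3\lambda\le\log u\le4\lambda\}}\Big]dt\le CM^2\big(\sqrt\lambda\,\Theta+\lambda\eta\big)+C\int_0^T\M|\dv U|\,dt .
\]
Derivatives are taken in all $d$ variables $(t,y)$.
\end{lemma}

Convexity alone would give the bound $\lambda\Theta$. The gain is the factor $\sqrt\lambda$.

\medskip
\noindent\textit{Proof.} Let $Z$ be the harmonic extension of a stationary integrable vector field on $\partial D$, and let $\Psi$ be convex and Lipschitz. Then $\Psi(Z)$ is subharmonic, and $e(t)=\M\Psi(Z(t))$ is bounded. If $\Delta\Psi(Z)\ge Q\ge0$ with $Q$ stationary in $y$, then $e''\ge\M Q$ in the sense of distributions. Hence
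\begin{equation}\label{conv}
[Q]:=\int_0^Tt\,\M[Q(t)]\,dt\le e(0)-e(\infty).
\end{equation}
Set $f=\log u$, $V=U/u$ and $\mathcal S=\{2\lambda\le f\le5\lambda,\ |V|\le3M\}$. Note that $V_1=1$ and $t|\nabla f|\le C$. We apply \eqref{conv} three times.

First, take $\Psi(u)$ with $\Psi''(s)=s^{-1}\one_{[e^{2\lambda},e^{5\lambda}]}(s)$ and $\Psi=0$ near $0$. This gives
\begin{equation}\label{c1}
[u|\nabla f|^2\one_{\mathcal S}]\le3\lambda\Theta .
\end{equation}

Second, take $(|U|-Me^\lambda)_+$. On $\mathcal S$ we have $|U|>Me^\lambda$, and
$\Delta|U|=|U|\,|\nabla(U/|U|)|^2\ge u|\nabla V|^2/(4|V|^3)$. Since $\M(|\bfm Y|-Me^\lambda)_+\le\eta+M\Theta$, we get
\begin{equation}\label{c2}
[u|\nabla V|^2\one_{\mathcal S}]\le CM^4(\Theta+\eta).
\end{equation}

Third, let $w=P_t(|Y|-MY_1)_+$. Since $|U|\le Mu+w$, we have $u<w$ wherever $|V|>2M$. Define $\psi$ by $\psi(0)=0$, $\psi'(0)=\lambda$ and $\psi''(s)=-s^{-1}\one_{[e^{3\lambda},e^{4\lambda}]}(s)$. It is concave and nondecreasing. So $-\psi(u\wedge w)$ is a convex function of $(u,w)$, and it lies between $-\lambda w$ and $0$. Therefore
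\begin{equation}\label{c3}
[u|\nabla f|^2\one_{\{3\lambda\le f\le4\lambda,\ |V|>2M\}}]\le\lambda\eta .
\end{equation}

We now use the Rellich identity. Let $\chi=\chi_1(f)\chi_2(V)$ be a smooth cutoff, supported in $\mathcal S$ and equal to $1$ on $\{3\lambda\le f\le4\lambda,\ |V|\le2M\}$, with $|\chi_1'|\le2$ and $|\nabla\chi_2|\le2/M$. Put $\mathsf T=|\nabla f|^2I-2\nabla f\otimes\nabla f$. Since $u$ is harmonic, $u^2\mathsf T$ is divergence free. Also $\mathsf T\nabla f=-|\nabla f|^2\nabla f$. Hence
\begin{align*}
\dv(t^2\chi u\,\mathsf TV)={}&2t\chi u|\nabla f|^2+t^2u\chi_1\,\mathsf T:\nabla(\chi_2(V)V)\\
&+\big(t^2(\chi-\chi_1'\chi_2)|\nabla f|^2-4t\chi\,\partial_tf\big)\,uV\cdot\nabla f .
\end{align*}
We have $uV\cdot\nabla f=\dv U-u\dv V$ and $|\nabla(\chi_2(V)V)|\le C|\nabla V|$. So the last two terms are bounded in absolute value by
\[
Ctu|\nabla f||\nabla V|\one_{\mathcal S}+C|\dv U| .
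\]
Take expectations, which removes the tangential divergence, and integrate in $t$. The boundary terms are at most $CM\sup_t\M[u\one_{\{f\ge2\lambda\}}]\le CM\Theta$, by Jensen's inequality. Then \eqref{c1}, \eqref{c2} and the Cauchy--Schwarz inequality give
\[
[\chi u|\nabla f|^2]\le CM^2\sqrt\lambda\,(\Theta+\eta)+C\int_0^T\M|\dv U|\,dt .
\]
Adding \eqref{c3} proves the lemma.\qed

\subsubsection*{Harmonic coordinates in the half-space}
From now on (F) holds and $\bar A=I$. Put $q_i=a(e_i+\nabla\phi_i)$. The flux correctors are antisymmetric matrices $\Sigma_i$ with stationary gradient such that $q_i=e_i+\dv\Sigma_i$ and $-\Delta\Sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}$.

We quote \cite[Corollary 2]{GO}; see also \cite[Chapters 4 and 6]{AKM}. After subtraction of a random constant, the $L^2(B_1(x))$ norm of $(\phi,\Sigma)$ is at most $C\mathcal C_x\log^{1/2}(2+|x|)$, where $\sup_x\M e^{\mathcal C_x}<\infty$.

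Normalize $\Sigma(0)=0$. By interior estimates and a union bound, for each $\kappa>0$ the variable
\[
\Xi=2+\sup_x(1+|x|)^{-\kappa}|(\phi,\Sigma)(x)|
\]
satisfies $\M e^{\sqrt\Xi}<\infty$. Moreover $\Xi_y:=\Xi(\tau_y\omega)\le3\Xi(1+|y|)^\kappa$ and $|\bfm\zeta|\le C\Xi$.

We take $\kappa\le\min(\alpha/2,1/4)$. The letter $N$ denotes exponents that may change from line to line and do not depend on $\kappa$. Since $\Xi\ge2$, they also absorb constants that do not depend on $\kappa$. No constant depends on $\delta$ unless we say so.

Let
\[
\theta_i=H\phi_i,\qquad h_i=x_i+\phi_i-\theta_i,\qquad h=h_1,\qquad \rho=\gamma\cdot\nabla h\ \text{ on }\partial D .
\]
By (P1) and Schauder's estimate,
\begin{equation}\label{theta}
|\theta_i(x)|+|\nabla\theta_i(x)|\le C\Xi(1+|x|)^\kappa .
\end{equation}
The function $h_i$ is $a$-harmonic and equals $x_i$ on $\partial D$. Its gradient is stationary under tangential shifts, and $|\nabla h_i(y)|\le C\Xi_y$.

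We have $h\ge-C\Xi(1+|x|)^\kappa$ with $\kappa<\alpha$. By (P1) and optional stopping, $h\ge0$, and so $h>0$ in $D$. For $s\ge(C\Xi)^2$ we have $s/2\le h(se_1)\le2s$. For $s\le1$, Hopf's lemma and Schauder's estimate give $h(y+se_1)\asymp s\rho(y)$. Harnack's inequality covers the scales in between, so that
\begin{equation}\label{hb}
\Xi_y^{-N}\le h(y+se_1)/s\le\Xi_y^N\qquad(y\in\partial D,\ s>0).
\end{equation}

Let $s=|x-y|$. Apply (P2) to $G$ and $h$ in each variable of $G$, and then (P3). This yields
\[
H(x,y)\asymp\rho(y)\,h(x)\,s^{2-d}\,h(x'+se_1)^{-2}.
\]

Let $\bfm m=\bfm m_\delta$ with $\delta\le1$, or let $\bfm m$ be an invariant density and $\delta=0$. Define
\[
J_i=m\,\gamma\cdot\nabla h_i\ \text{ on }\partial D,\qquad U(t,\cdot)=P_t(J_1,-J_2,\dots,-J_d),\qquad u=U_1=P_t(\rho m).
\]
These integrals converge almost surely, since $\M\bfm m=1$ and $|J|\le C\Xi(1+|y|)^\kappa m$. The estimate of $H$ and \eqref{hb} give
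\begin{equation}\label{mu}
\Xi_y^{-N}u(t,y)\le m(t,y)\le\Xi_y^Nu(t,y).
\end{equation}
In particular Lemma \ref{adj} applies. Put $\bar u(x)=1+u(1+x_1,x')$. By \eqref{reg} and \eqref{mu}, there is $N_0$, independent of $\kappa$, such that
\begin{equation}\label{mb}
m(x)+\one_{\{x_1\le2\}}|\nabla m(x)|\le\Xi_{x'}^{N_0}\,\bar u(x),\qquad x\in\bar D .
\end{equation}
\emph{We now fix $\kappa$ so that $(N_0+1)\kappa\le1/4$.}

For $R\ge1$ let $S_R=\sup_{t\ge R}P_tm(0)$. It is finite by the maximal ergodic theorem. Comparison of Poisson kernels gives, for $r\ge R$ and $0\le x_1\le r$,
\begin{equation}\label{growth}
P_r|J|(0)\le C\Xi r^\kappa S_R,\qquad r^{-n}\int_{B_r'}\bar u(x_1,y)\,dy\le C(1+u(r,0))\le C\Xi r^\kappa(1+S_R).
\end{equation}

\subsubsection*{The divergence of $U$}
For $t\ge1$, errors will be measured by
\[
\mathcal E_t=\int_D\frac{\bar u(x)\,dx}{(1+x_1)(t+|x|)^{n+3/4}} .
\]

\begin{lemma}\label{err}
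Almost surely, for $t\ge1$,
\begin{equation}\label{div}
\big|\dv U(t,0)-\delta(P_tm(0)-1)\big|\le\Xi^N\mathcal E_t/t .
\end{equation}
If $w\in C^\infty(\bar D)$ is $a$-harmonic and $|w|+|\nabla w|\le L(1+|x|)^\kappa$, then
\begin{equation}\label{flux}
\big|P_t\big(m\,\gamma\cdot\nabla w-\delta(m-1)w\big)(0)\big|\le L\,\Xi^N\mathcal E_t .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Let $\varphi$ be $P_{t+x_1}(x')$ multiplied by a smooth cutoff at radius $r\ge t$. Then $|\nabla^j\varphi|\le C(t+|x|)^{-n-j}$, uniformly in $r$. By \eqref{mb} and \eqref{growth}, $\int_Dm|\Delta\varphi|\to0$ as $r\to\infty$.

Test \eqref{weak} with $\tilde\varphi=\varphi+(h_i-x_i)\partial_i\varphi$. On $\partial D$ we have $\tilde\varphi=\varphi$ and $m\,\gamma\cdot\nabla\tilde\varphi=J_i\partial_i\varphi$. The integral of the latter tends to $\dv U(t,0)$. In $D$,
\[
\dv(a\nabla\tilde\varphi)=\Delta\varphi+\dv Q-a\nabla\theta_i\cdot\nabla\partial_i\varphi,\qquad Q=\big((\phi_i-\theta_i)a-\Sigma_i\big)\nabla\partial_i\varphi .
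\]
After an integration by parts, it remains to bound
\[
\int_D\big(|\nabla m||Q|+m|\nabla\theta||\nabla^2\varphi|\big)+\int_{\partial D}m|Q| .
\]
Cut $D$ into unit cubes for $x_1\le1$ and Whitney cubes for $x_1\ge1$. On the unit cubes use \eqref{theta} and \eqref{mb}. On the Whitney cubes use the same bounds together with Caccioppoli's inequality for $m$ and $\theta_i$, which gains a factor $1/x_1$. By Harnack's inequality, $\bar u$ is comparable to a constant on each slightly enlarged cube. The total is at most
\[
\Xi^N\int_D\frac{\bar u(x)(1+|x|)^{1/4}}{(1+x_1)(t+|x|)^{n+2}}\,dx\le\Xi^N\mathcal E_t/t .
\]
This proves \eqref{div}.

For \eqref{flux}, test \eqref{weak} with $w\varphi$ and use $\dv(a\nabla(w\varphi))=\dv(wa\nabla\varphi)+a\nabla w\cdot\nabla\varphi$. The error terms, including $\int_{\partial D}mw\,\gamma\cdot\nabla\varphi$, have the same form as above, with $\nabla\varphi$ in place of $\nabla^2\varphi$.\qed

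\medskip
Fix a large integer $k$, and define the shift-invariant norm
\[
\|\bfm f\|=\sup_{\mu(E)>0}\Big(1+\log\frac1{\mu(E)}\Big)^k\M[|\bfm f|\one_E].
\]
Put $\N=\|\bar u(0)\|\ge1$. Our aim is to bound $\N$ uniformly in $\delta$. Integration over level sets shows that
\begin{equation}\label{dual}
\M[|\bfm f|Z]\le C\|\bfm f\|\qquad\text{if }Z\ge0\text{ and }\mu(Z>s)\le C'e^{-s^{2/k}}\text{ for all }s>0 .
\end{equation}
For $k$ large this applies to each of the finitely many powers of $\Xi$ that we use. Since $\|\bar u(x)\|\le\N$ for every $x$, we obtain
\begin{equation}\label{mean}
\M[\Xi^N\bfm m]\le C\N,\qquad \M|J(0)|\le C\N,\qquad \M[\Xi^N\mathcal E_t]\le C\N t^{-1/2}.
\end{equation}

\begin{lemma}\label{finite}
For each $\delta\in(0,1]$, $\N$ is finite.
\end{lemma}

\noindent\textit{Proof.} Let $t\ge R$. By \eqref{growth}, summed over dyadic annuli, $\mathcal E_t\le C\Xi(1+S_R)$. Also $|\dv U(t,0)|\le Ct^{-1}P_t|J|(0)\le C\Xi t^{\kappa-1}S_R$. So \eqref{div} gives
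\[
\delta S_R\le\delta+\Xi^NR^{-1/2}(1+S_R).
\]
With $R=(2\Xi^N/\delta)^2$ we get $S_R\le3$. Then $u(1,0)\le R^nu(R,0)\le C\Xi R^{n+1}$, and this has moments of all orders.\qed

\subsubsection*{The direction of $U$}
The ratio $|J|/J_1$ may be large where $\rho$ is small. To avoid these places, we replace each tangential coordinate by a function that is constant near them.

\begin{lemma}\label{drift}
Let $\vartheta>0$. For $\ell\ge\ell_0(\vartheta)$ and $\delta\le1/\ell$,
\[
\M\big(|U(\ell)|-\ell^\vartheta u(\ell)\big)_+\le C\N\ell^{-1/4}.
\]
The required size of $k$ does not depend on $\vartheta$.
\end{lemma}

\noindent\textit{Proof.} Put $r=\ell^{1/8}$ and $M_0=\ell^{\vartheta/2}$.

\textit{Step 1: bad cubes are few.} Let $E_1$ be the event that $\Xi_y\le r^{1/4}$ for all $y\in B'_{3\ell^2}$. On $E_1$ we have $h(y+se_1)\asymp s$ for these $y$ and all $s\ge r$.

Let $p_y(x)$ be the probability that the diffusion started from $x$ leaves $B_{2r}^+(y)$ through the spherical part of its boundary. Then $p_y(y+re_1)\asymp1$. On $E_1$, (P2) gives
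\[
\pi(y):=\inf_{0<s\le r}\frac rs\,p_y(y+se_1)\asymp\inf_{0<s\le r}\frac{h(y+se_1)}s\ge\Xi_y^{-N},\qquad y\in B'_{3\ell^2}.
\]
Unlike $h$, the variable $\pi(y)$ depends only on the restriction of $a$ to $B_{2r}(y)$.

Tile $\partial D$ by cubes of side $r$, and keep those that meet $B'_{2\ell^2}$. Call a cube \emph{bad} if $\pi<1/M_0$ somewhere in it. By the tail bound on $\Xi$, each cube is bad with probability at most $\ell^{-3n}$ when $\ell$ is large. Among any $r$ cubes, at least $cr$ are far enough apart for these events to be independent, by (F). So the probability that more than $r$ cubes are bad is at most $(C\ell^{2n}\ell^{-3n})^{cr}$.

Let $E$ be the event that $E_1$ holds and at most $r$ cubes are bad. Then $\mu(E^c)\le\exp(-\ell^{1/100})$ for large $\ell$. Use $\Xi_y^N\one_{E^c}\le\ell^{-1}(\Xi_y^{2N}+\ell^2\one_{E^c})$ together with \eqref{mb} and \eqref{dual}. This gives
\begin{equation}\label{badE}
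\M[|U(\ell)|\one_{E^c}]\le C\N/\ell .
\end{equation}

\textit{Step 2: flattened coordinates.} Work on $E$ and fix $j\ge2$. The projections of the bad cubes on the $j$-th axis have total length at most $r^2$. Choose $g:\R\to\R$ with $0\le g'\le1$, with $g'=0$ on these projections, with $|g(s)-s|\le Cr^2$, and with higher derivatives bounded independently of $\ell$. Put $w=H[y_j-g(y_j)]$ and $v=h_j-w$. Then $|w|+|\nabla w|\le Cr^2$, and $v=g(y_j)$ on $\partial D$. We claim that
\begin{equation}\label{flat}
|\gamma\cdot\nabla v(y)|\le CM_0(\log\ell)\,\rho(y),\qquad y\in B'_{\ell^2}.
\end{equation}

Fix such a $y$ and a power $s_*$ of $2$ with $s_*\asymp r^2$. A smooth dyadic partition of unity around $y$ gives
\[
g(z_j)-g(y_j)=\sum_{s=1,2,4,\dots,s_*}g_s(z)+g_\infty(z).
\]
Here $g_s$ is supported in $B'_{2s}(y)$ and $|g_s|\le2s$. For $s\ge2$, $g_s$ vanishes on $B'_{s/2}(y)$, and $g_\infty$ vanishes on $B'_{s_*}(y)$.

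Suppose that $g_s\not\equiv0$. Then $g'(z_j)\ne0$ at some $z\in B'_{2s}(y)$, and this $z$ lies in no bad cube. By Harnack's inequality and Step 1,
\[
h(y+se_1)\asymp h(z+se_1)\ge cs/M_0 .
\]
If $s\ge2$, then (P2) applied to $H|g_s|$ gives $|Hg_s|\le CM_0h$ near $y$. Both functions vanish on $\partial D$ near $y$, so $|\gamma\cdot\nabla Hg_s(y)|\le CM_0\rho(y)$. If $s=1$, Schauder's estimate gives $|\nabla Hg_1(y)|\le C$, while $\rho(y)\asymp h(y+e_1)\ge c/M_0$. So the same bound holds.

The remainder $v-g(y_j)-\sum_sHg_s$ vanishes on $B'_{s_*}(y)$ and is $O(r^2)$ on $B^+_{s_*}(y)$. It is therefore dominated by $Cr^2$ times the harmonic measure of the spherical part of the boundary. By (P2), it is at most $Ch$ in absolute value near $y$. Summing these $O(\log\ell)$ contributions proves \eqref{flat}.

\textit{Step 3.} Write $J_j=m\,\gamma\cdot\nabla v+m\,\gamma\cdot\nabla w$. Apply \eqref{flat} to the first term and \eqref{flux} to the second. On $E$,
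\begin{align*}
|U_j(\ell,0)|\le{}&CM_0(\log\ell)\,u(\ell,0)+Cr^2\Xi^N\mathcal E_\ell+C\delta r^2(1+P_\ell m(0))\\
&+C\int_{|y|\ge\ell^2}P_\ell(y)m(y)(\Xi_y+r^2)\,dy .
\end{align*}
By \eqref{mean}, the last three terms have mean at most $C\N r^2\ell^{-1/2}=C\N\ell^{-1/4}$. Since $M_0\log\ell=o(\ell^\vartheta)$, this and \eqref{badE} prove the lemma.\qed

\subsubsection*{Uniform integrability}
\begin{lemma}\label{ui}
For every large $k$, $\N$ is bounded uniformly in $\delta\in(0,1]$.
\end{lemma}

\noindent\textit{Proof.} Put $\Theta(\lambda)=\M(u(1)-e^\lambda)_+$. We have $u(1,0)\le C\Xi\int m(y)(1+|y|)^{-n-1/2}dy$, and this integral has bounded mean. Hence $\mu(u(1,0)>e^\lambda)\le Ce^{-\lambda/2}$, and
\begin{equation}\label{tail}
\Theta(\lambda)\le C\N\lambda^{-k}.
\end{equation}
We shall improve the exponent. For large $\lambda$, set
\[
M=\lambda^{1/8},\qquad \ell=\lambda^{4k+4},\qquad t_1=\frac1{\delta\ell},\qquad t_2=\frac{\ell^2}\delta .
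\]
Let $\Psi$ vanish near $0$ and satisfy $\Psi''(s)=s^{-1}\one_{[e^{3\lambda},e^{4\lambda}]}(s)$. Then $\lambda(s-e^{4\lambda})_+\le\Psi(s)\le\lambda(s-e^{3\lambda})_+$. The function $e(t)=\M\Psi(u(t))$ is nonnegative, convex and nonincreasing, and
\begin{equation}\label{triv}
e''(t)=\M\Big[\frac{|\nabla u|^2}u\one_{\{3\lambda\le\log u\le4\lambda\}}\Big]\le Ct^{-2}\Theta(\lambda),\qquad t\ge1 .
\end{equation}
Since $t_2|e'(2t_2)|\le e(t_2)$, Taylor's formula at $2t_2$ gives
\begin{equation}\label{taylor}
\lambda\Theta(4\lambda)\le e(1)\le3e(t_2)+\int_1^{2t_2}t\,e''(t)\,dt .
\end{equation}

\textit{The top scale.} By \eqref{div} and \eqref{mean}, $\delta\,\M|P_tm-1|\le C\N/t$. Since $\rho\le\ell+\rho^2/\ell$,
\[
\M(u(t_2)-\ell)_+\le\ell\,\M|P_{t_2}m-1|+\ell^{-1}\M[\rho(0)^2\bfm m]\le C\N/\ell .
\]
As $\ell\le e^{3\lambda}$, we get $e(t_2)\le C\lambda\N/\ell$.

\textit{The range $[2\ell,t_1]$.} Suppose that it is not empty, so that $\delta\le1/\ell$. Apply Lemma \ref{cone} to $\bfm Y=U(\ell,0)$. The quantity $\Theta$ of that lemma is at most $\Theta(\lambda)$. Since $M$ is a fixed power of $\ell$, Lemma \ref{drift} gives $\eta\le C\N\lambda^{-k-1}$. By \eqref{div} and \eqref{mean},
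\[
\int_\ell^{t_1}\M|\dv U|\,dt\le2\delta t_1+C\N\ell^{-1/2}\le C\N\ell^{-1/2}.
\]
Using \eqref{tail} and $t\le2(t-\ell)$, we conclude that $\int_{2\ell}^{t_1}te''\,dt\le C\N\lambda^{3/4-k}$.

\textit{The other scales.} Whether or not $[2\ell,t_1]$ is empty, the rest of $[1,2t_2]$ has $dt/t$-measure at most $C\log\ell$. By \eqref{triv} and \eqref{tail}, it contributes at most $C\N\lambda^{-k}\log\lambda$.

\smallskip
Inserting these bounds in \eqref{taylor} yields $\Theta(\lambda)\le C\N\lambda^{-k-1/4}$ for all large $\lambda$, uniformly in $\delta$. Let $\lambda_0$ be large. Given an event $E$ with $\mu(E)=e^{-s}$, take $\lambda=\max(s,\lambda_0)/2$. Then
\[
(1+s)^k\,\M[\bar u(0)\one_E]\le(1+s)^k\big(2e^{\lambda-s}+\Theta(\lambda)\big)\le C(\lambda_0)+C\lambda_0^{-1/4}\N .
\]
Choose $\lambda_0$ so that $C\lambda_0^{-1/4}\le1/2$. Since $\N$ is finite by Lemma \ref{finite}, we get $\N\le2C(\lambda_0)$.\qed

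\medskip
\noindent\textit{Proof of Proposition \ref{propF}.} Let $\mathbb L$ be the class of functions $\bfm f\ge0$ such that $\M[\bfm f\log^j(2+\bfm f)]<\infty$ for all $j$. For $f,Z\ge0$ and $s>0$ we have
\begin{equation}\label{young}
fZ\le f\,(2\log(2+f))^{1/s}+Ze^{Z^s/2}.
\end{equation}
It follows that multiplication by a power of $\Xi$ preserves $\mathbb L$, with control of the moments. By Lemma \ref{ui}, used for all large $k$, and by \eqref{mb}, each moment $\M[\bfm m_\delta\log^j(2+\bfm m_\delta)]$ is bounded uniformly in $\delta$.

So $\bfm m_\delta$ has a weak limit $\bfm m$ in $L^1(\Omega)$ along some sequence $\delta\to0$. We have $\M_1[\bfm m]=1$, and $\bfm m\in\mathbb L$ by convexity. For bounded $\bfm f$ and $\lambda>0$, the resolvent identity gives
\[
\M[\bfm m_\delta(\lambda\bfm R_\lambda\bfm f-\bfm f)]=\delta\,\M[\delta\bfm R_\delta\bfm R_\lambda\bfm f-\bfm R_\lambda\bfm f]\to0 .
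\]
Thus $\bfm m$ is invariant. We check admissibility, with $u$ now built from $\bfm m$.

We have $\rho(0)\bfm m\in\mathbb L$. By Wiener's dominated ergodic theorem, $\sup_tu(t,0)\in\mathbb L$. By \eqref{mu}, $\bfm m^*:=\sup_tm(te_1)\in\mathbb L$. Since $\bfm W\le C\Xi^2$, we have $\bfm m\bfm W\in L^1(\Omega)$, and \eqref{young} with $f=m^*(x')$, $Z=W(x)$ and $s$ small gives (a).

By the ergodic theorem, $u(t,0)\to\M_1[\rho(0)\bfm m]\in(0,\infty)$. With \eqref{mu}, this gives (b).

Finally, apply \eqref{flux} with $w=\theta_1$ and $\delta=0$, and let $t\to\infty$. Since $\N<\infty$, \eqref{mean} gives $\M_1[\bfm m\,\gamma\cdot\nabla\theta_1(0)]=0$. Hence $\bar\Gamma_1=\M_1[\rho(0)\bfm m]>0$, which is (c).\qed

\section{Proofs of subsections \ref{loc} and \ref{erg}}

\noindent\textit{Proof of Lemma \ref{occ}.} For smooth compactly supported $f$ and $g$, put
\[
\varphi(x)=\E^\varepsilon_x\int_0^\infty e^{-t}\big(f(X^\varepsilon_t)dt+g(X^\varepsilon_t)dK^\varepsilon_t\big).
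\]
It solves $\varphi-\frac12\dv(a(\cdot/\varepsilon)\nabla\varphi)=f$, with $-\gamma(\cdot/\varepsilon)\cdot\nabla\varphi=g$ on $\partial D$. For fixed $\varepsilon$ it decays exponentially, together with its derivatives. By (a) and the ergodic theorem, the integrals of $m$ over $B_r^+$ and $B'_r$ grow polynomially. So $\varphi$ may be used in the rescaled form of \eqref{weak} with $\delta=0$. This gives
\[
\int_Dm(x/\varepsilon)\varphi\,dx=\int_Dm(x/\varepsilon)f\,dx+\frac12\int_{\partial D}m(y/\varepsilon)g\,dy .
\]
The identity extends to Borel $f,g\ge0$. By (b) and Harnack's inequality, $\nu\le C\,m(x/\varepsilon)dx$ for small $\varepsilon$, and the inequality follows. The last assertion follows from the ergodic theorem on $\partial D$.\qed

\medskip
\noindent\textit{Proof of \eqref{e1}.} We may assume $\M[\bfm f]=0$. By (a) and the ergodic theorem,
\[
\limsup_{\varepsilon\to0}\int_{B_R\cap\{0<x_1<s\}}(mW)(x/\varepsilon)\,dx\le C(\omega,R)\,s .
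\]
By Lemma \ref{occ}, it is therefore enough to treat $\int\chi(X^\varepsilon_s)f(X^\varepsilon_s/\varepsilon)ds$ with $\chi\in C_c^\infty(D)$. On the support of $\chi$, $m(\cdot/\varepsilon)$ stays bounded by (b). So Lemma \ref{occ} and the ergodic theorem allow us to replace $\bfm f$ by an $L^1(\Omega)$ approximation.

The functions $\frac12\dv(a\nabla v)(0)$ with $\bfm v$ smooth are dense among centered functions. Indeed, for smooth $\bfm f$, the bounded solution of $\lambda v-\frac12\dv(a\nabla v)=f$ is smooth, and $\lambda\bfm v\to\M[\bfm f]$ in $L^2(\Omega)$ as $\lambda\to0$ \cite[Section 2.3]{Rh}. For such functions, It\^o's formula applied to $\varepsilon^2\chi(x)v(x/\varepsilon)$ gives a bound $O(\varepsilon)$.\qed

\medskip
\noindent\textit{Proof of \eqref{e2}.} The operators $\delta\bfm R_\delta$ are contractions of $L^2(\bfm m\mu)$. Let $\bfm f$ be bounded. By the mean ergodic theorem for resolvents, $\delta\bfm R_\delta\bfm f$ converges as $\delta\to0$ to some $\bar{\bfm f}$ with $\bfm R_1\bar{\bfm f}=\bar{\bfm f}$. Invariance gives
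\[
\M\Big[\bfm m\int r_1(0,y)\big(\bar f(y)-\bar f(0)\big)^2dy\Big]=0 .
\]
Since $\bfm m$ and $r_1$ are positive, $\bar{\bfm f}$ is $\mathcal G^*$-measurable. Multiplication by $\mathcal G^*$-measurable functions commutes with $\bfm R_\delta$, so $\bar{\bfm f}=\M_1[\bfm m\bfm f]$.

Hence $\bfm g-\M_1[\bfm m\bfm g]$ is an $L^1(\bfm m\mu)$-limit of functions $\bfm f-\delta\bfm R_\delta\bfm f$ with $\bfm f$ smooth. Along a subsequence, the approximation errors $\bfm e_j$ satisfy $\M_1[\bfm m|\bfm e_j|]\to0$ almost surely. By Lemma \ref{occ} and the ergodic theorem on $\partial D$, it is enough to treat one such function.

Let $v_\varepsilon=\varepsilon(R_\delta f)(\cdot/\varepsilon)$, which is $O(\varepsilon)$ uniformly. It\^o's formula gives
\[
\int_0^t(f-\delta R_\delta f)(X^\varepsilon_s/\varepsilon)\,dK^\varepsilon_s=v_\varepsilon(X^\varepsilon_0)-v_\varepsilon(X^\varepsilon_t)+Z_t ,
\]
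where $Z$ is a martingale. It\^o's formula for $v_\varepsilon^2$ gives $\E^\varepsilon_\nu\langle Z\rangle_{T_R}\le C\varepsilon^2+C\varepsilon\,\E^\varepsilon_\nu K^\varepsilon_{T_R}\to0$. Doob's inequality concludes the proof.\qed

\section{Proof of Theorem \ref{counter}}
We take $d=2$. Higher dimensions follow by adding an identity block to $a$. The medium will contain sparse traps, which act only when their center is close to $\partial D$.

\subsubsection*{One trap}
Let $p$ be a large even integer. Use polar coordinates $(r,\vartheta)$, with $\vartheta$ measured from $e_1$. For small $\iota>0$ and $|\vartheta|\le3\pi/4$, set
\[
A(\vartheta)=\iota+(1-\iota)e^{-\vartheta^2/\iota^2},\qquad c(\vartheta)=-p\int_0^\vartheta A,\qquad \xi=Ae_r+ce_\vartheta .
\]
Then $|c|\le p\min(|\vartheta|,4\iota)$ and $|\xi_1|/\sqrt A\le\sqrt A+|c\sin\vartheta|/\sqrt A$. The right side is at most $1-\vartheta^2/(4\iota^2)+2p\vartheta^2$ for $|\vartheta|\le\iota$, and at most $2/3+4p\sqrt\iota$ otherwise. So for small $\iota$ the matrix
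\[
a^0=\frac{\xi\otimes\xi}A+\frac{1-\xi_1^2/A}{\sin^2\vartheta}\,e_\vartheta\otimes e_\vartheta
\]
is smooth in $\vartheta$ and positive definite, with $a^0_{11}=1$. Since $a^0e_r=\xi$, we have $\dv(a^0\nabla r^p)=pr^{p-2}(pA+c')=0$. By interpolating with $I$, extend $a^0$ from $\{r\ge2,\ |\vartheta|\le2\pi/3\}$ to $\R^2$, with bounded derivatives and $a^0_{11}=1$.

Suppose that $a=a^0(\cdot-z)$ on $B_\ell(z)$, where $0\le z_1<1$, and put $\psi=|x-z|^p$. On $\partial D$ we have $\partial_1\psi\le0$. Points of $\bar D$ with $|x-z|\ge2$ lie in the above sector centered at $z$, so $\dv(a\nabla\psi)\le C$ in $\bar D\cap B_\ell(z)$. By It\^o's formula,
\begin{equation}\label{trap}
\P_x\big(X\text{ leaves }B_\ell(z)\text{ before time }t\big)\le2^{-p}+Ct\,\ell^{-p},\qquad |x-z|\le\ell/2 .
\end{equation}

\subsubsection*{The medium}
Let $q>4$ and $\ell_1$ be large integers. Put $\ell_{k+1}=\ell_k^{4q}$, $R_k=\ell_k^q$ and $\varepsilon_k=1/R_k$. Let $\Pi_k$ be independent uniform translates of the lattices generated by $(\ell_k^2,0)$ and $(1,\ell_k^2)$. The points of $\Pi_k$ are $\ell_k^2$-separated. Those with $0\le z_1<1$ recur with period $\ell_k^4$ along $\partial D$.

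Start from the matrix $I$. Successively for $k=1,2,\dots$ and $z\in\Pi_k$, replace the current matrix $a$ by $(1-\chi)a+\chi\,a^0(\cdot-z)$. Here $\chi$ is a rescaled cutoff, equal to $1$ on $B_{\ell_k}(z)$ and supported in $B_{2\ell_k}(z)$. By the Borel--Cantelli lemma, almost surely, for all large $k$, no step $j>k$ changes $a$ in $B_{2R_k^2}$.

The limit is stationary, has the ellipticity of $a^0$, and satisfies $a_{11}=1$. It is smooth because $\sum_k1/\ell_k<\infty$. Passing to an ergodic component preserves these almost sure properties, so we may assume that the medium is ergodic.

\subsubsection*{Absorption}
If uniformly elliptic matrices converge to $I$ in measure on a disc, their harmonic measures converge weakly to that of the Laplacian. This follows from the energy estimate and De Giorgi's theorem. So there is $\delta_1>0$, depending on $a^0$, with the following property. If $a=I$ outside a fraction $\delta_1$ of $B_s(x)$, then
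\begin{itemize}
\item[$(*)$] the unreflected diffusion started from $x$ leaves $B_s(x)$ through any given arc of length $s/10$ with probability at least $1/100$.
\end{itemize}

Fix a large $k$, and write $\ell=\ell_k$ and $R=R_k$. In a disc of radius $s\ge\ell$ contained in $B_{2R^2}$, the set $\{a\ne I\}$ has density at most $C\sum_j\ell_j^{-2}+C(\ell/s)^2$. If $\ell_1$ and $C_1$ are large, then $(*)$ holds for all such discs with $s\ge C_1\ell$. We draw two consequences. The exponents $C_0$ and $c_0$ in them are \emph{absolute}, because the constant in $(*)$ is.

First, start in $B_{R^2}$ at height $\ell^4$. There is $z\in\Pi_k$ with $0\le z_1<1$ within horizontal distance $\ell^4$. Apply $(*)$ along a chain of $O(\log\ell)$ discs in $\{0<x_1<8\ell^4\}$, each with radius half the height of its center. This brings the process above $z$, to a height of order $C_1\ell$. From there, by ellipticity, it reaches $B_{\ell/2}(z)$ without leaving that strip with probability bounded below. If $p>3q$, \eqref{trap} now shows that, with probability at least $c\,\ell^{-C_0}$, the process stays below height $8\ell^4$ for a time $R^3$.

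Second, start in $B_{R^2}$ at height $8\ell^4$. Apply $(*)$ repeatedly to discs whose radius is twice the current height. At each step the process reaches height $\ell^4$ with probability at least $1/100$, and otherwise its height at most triples. So it reaches height $R$ before height $\ell^4$ with probability at most $C(\ell^4/R)^{c_0}$.

Choose $q$ with $(q-4)c_0>C_0$, then $p>3q$, and then $\ell_1$. Stop the process at time $TR^2$ or on leaving $B_{R^2}$. By the first estimate, the expected number of upcrossings from height $\ell^4$ to height $8\ell^4$ is at most $C\ell^{C_0}$. By the second, the probability of a passage from $\partial D$ to height $R$ is at most $C\ell^{C_0-(q-4)c_0}$, which tends to $0$.

Let $O_{s,L}$ be the open set of paths on $[0,T]$ that stay in $B_L$, visit $\{x_1<s\}$, and later visit $\{x_1>1\}$. By the preceding bound and (P1),
\[
\limsup_{k\to\infty}\P^{\varepsilon_k}_x\big(X^{\varepsilon_k}\in O_{s,L}\big)\le Cs^\alpha .
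\]
For a nondegenerate reflected Brownian motion and $L$ large, the probability of $O_{s,L}$ is bounded below uniformly in $s$. By the portmanteau theorem, no subsequence converges to such a process.\qed

\end{document}
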